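\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Gsc}{\mathbf{G}_{\mathrm{sc}}}
\newcommand{\Tsc}{\mathbf{T}_{\mathrm{sc}}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
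\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Pairs of $p$-elements with $p$-nilpotent centralizer]{Pairs of $p$-elements with a $p$-nilpotent centralizer in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group. How many elements of $P$ are needed to obtain a $p$-nilpotent centralizer? We prove that two always suffice, as conjectured by Sambale. We also show that, contrary to the stronger form of his conjecture, they cannot always be chosen to commute.
\end{abstract}

\maketitle

\section{Introduction}

The centralizer of a Sylow $p$-subgroup $P$ of a finite group $G$ is the direct product of $Z(P)$ and a $p'$-group, so it is $p$-nilpotent. Sambale \cite{sam} called a subset $\Delta$ of $P$ a \emph{$p$-base} of $G$ if $C_G(\Delta)$ is already $p$-nilpotent. The name comes from linear groups. If a $p'$-group $H$ acts faithfully on a finite $\F_p$-space $V$, then the $p$-bases of $V\rtimes H$ are the subsets of $V$ whose pointwise stabilizer in $H$ is trivial. By a theorem of Halasi and Podoski \cite{hp}, there is always such a subset of size at most $2$.

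Sambale conjectured that the same bound holds for every finite group and every prime, and even that the two elements can be taken to commute \cite[Conjecture 3]{sam}. Using work of Halasi and Mar\'oti \cite{hm}, he showed that $p$-solvable groups have $p$-bases of size $3$, and of size $2$ when $p\geq5$. He also settled the case of abelian Sylow $p$-subgroups and several families of almost simple groups, such as the symmetric and the sporadic groups. As far as we know, size $2$ was open even for solvable groups, and no absolute bound was known in general. Our first result proves the conjectured bound.

\begin{thmA}
Let $G$ be a finite group, let $p$ be a prime and let $P\in\Syl_p(G)$. Then there exist $x,y\in P$ such that $C_G(x,y)$ is $p$-nilpotent.
\end{thmA}

One element is not enough, as $\Sym_3\wr C_2$ shows for $p=3$. From now on, a \emph{$p$-pair} is an ordered pair of elements that generate a $p$-group, and a \emph{$p$-base} is a $p$-pair with $p$-nilpotent centralizer. Theorem A is the case $N=G$ of a lifting theorem.

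\begin{thmB}
Let $N$ be a normal subgroup of a finite group $G$. Then every $p$-base of $G/N$ is the image of a $p$-base of $G$.
\end{thmB}

Our last main result shows that the commutative form of the conjecture is false.

\begin{thmC}
The group $J_4\wr C_2$ has no $3$-base $(x,y)$ with $xy=yx$, and the group $Th\wr C_2$ has no $5$-base $(x,y)$ with $xy=yx$.
\end{thmC}

The starting point is an idea of Mar\'oti, Mart\'{\i}nez and Moret\'o \cite{mmm}, who studied coverings by Sylow subgroups through the elements that lie in a unique Sylow $p$-subgroup. If $P$ is the only Sylow $p$-subgroup containing $x$, then $C_G(x)\leq N_G(P)$ \cite[Lemma 2.8]{mmm}. Inside $N_G(P)$ our problem is one of coprime action, and \cite{hp} provides two further elements that solve it. This uses one element too many. Moreover, many groups have no such $x$: these are the groups with a redundant Sylow $p$-subgroup of \cite{mmm}.

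We therefore apply the idea one chief factor at a time. For alternating groups with $p=2$, and for groups of Lie type in characteristic $p$, we start from elements exhibited in \cite{mmm}. In cross characteristic, where Sylow subgroups can be redundant, we look instead for $p$-subgroups that lie in a unique maximal torus. The way in which we separate the factors of a nonabelian chief factor is modelled on the treatment of imprimitive linear groups in \cite{hp}. Regular unipotent elements, and permutations and matrices built from $p$-adic expansions, also appear in \cite{sam}. Our proof depends on the classification of finite simple groups.

In Section 2 we collect some general criteria and lift $p$-bases through normal subgroups with abelian Sylow $p$-subgroups. In Section 3 we reduce Theorem B to a statement on simple groups, which is proved in Sections 4 to 7. We conclude in Section 8 with the proof of Theorem C and some questions.

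\section{General criteria for the existence of a $p$-base}

The prime $p$ is fixed throughout. Subgroups of $p$-nilpotent groups are $p$-nilpotent. We will also use without comment that a group $H$ is $p$-nilpotent in each of the following cases: $H$ has a normal $p$-nilpotent subgroup of $p$-power index; $H$ has a $p$-nilpotent quotient by a normal $p'$-subgroup; a Sylow $p$-subgroup of $H$ is central in $H$.

The next result is the main theorem of \cite{hp}, together with the result on regular partitions in \cite[Section 2]{hp}. For $p=2$, part (b) is due to Gluck \cite{glu}.

\begin{thm}\label{HP}
Let $H$ be a finite $p'$-group.
\begin{itemize}
\item[(a)] If $H$ acts faithfully on a finite $\F_p$-space $V$, then there exist $v,w\in V$ with $C_H(v)\cap C_H(w)=1$.
\item[(b)] If $H$ acts faithfully on a finite set $\Omega$, then there is a map $\Omega\to\{1,\ldots,p\}$ that is preserved by no nonidentity element of $H$.
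\end{itemize}
\end{thm}

Let $P\in\Syl_p(G)$ and $P\leq H\leq G$. Recall that $H$ \emph{controls fusion} in $P$ if every map between subgroups of $P$ that is induced by conjugation in $G$ is also induced by conjugation in $H$.

\begin{lem}\label{fusion}
Suppose that $H$ controls fusion in $P$. If $B$ is a $p$-subgroup of $H$ and $C_H(B)$ is $p$-nilpotent, then $C_G(B)$ is $p$-nilpotent.
\end{lem}

\begin{proof}
We may assume that $B\leq P$. If $C_G(B)$ is not $p$-nilpotent then, by Frobenius' theorem, some $p'$-element $g\in C_G(B)$ normalizes but does not centralize a $p$-subgroup $U$ of $C_G(B)$. Choose $k\in G$ with $(UB)^k\leq P$. Then $B^k=B^h$ for some $h\in H$, and some element of $H$ acts on $(UB)^k$ as $g^k$ does. This element lies in $C_H(B^h)$ and induces a nontrivial $p'$-automorphism of $U^k\leq C_H(B^h)$, a contradiction.
\end{proof}

We fix some notation for the proof of Theorem B. Let $(\alpha,\beta)$ be a $p$-base of $G/N$. Write $R/N=\langle\alpha,\beta\rangle$, and let $M/N$ be the normal $p$-complement of $C_{G/N}(\alpha,\beta)$. If $x\in\alpha$ and $y\in\beta$, then $C_M(x,y)$ is a normal subgroup of $p$-power index in $C_G(x,y)$. Thus \emph{it suffices to find a $p$-pair $(x,y)\in\alpha\times\beta$ such that $C_M(x,y)$ is $p$-nilpotent}.

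\begin{lem}\label{pgroup}
Theorem B holds if $N$ is a $p$-group.
\end{lem}

\begin{proof}
Here $R$ is a $p$-group and $[R,M]\leq N$. The $p'$-group $M/N$ acts on $V=R/\Phi(R)$, so $V=C_V(M)\oplus[V,M]$, and $[V,M]$ is contained in the image of $N$. By Theorem \ref{HP}(a), there exist $v,w\in[V,M]$ with $C_M(v)\cap C_M(w)=C_M(V)$. Choose $x\in\alpha$ and $y\in\beta$ whose components in $[V,M]$ are $v$ and $w$. Then $C_M(x,y)\leq C_M(V)$. The $p'$-elements of $C_M(V)$ centralize $R$, so $C_M(V)$ is the direct product of $N$ and a $p'$-group. The result follows.
\end{proof}

\begin{lem}\label{abelian}
Theorem B holds if $N$ has abelian Sylow $p$-subgroups.
\end{lem}

\begin{proof}
Let $X=MR$, let $P\in\Syl_p(X)$, and put $Q=P\cap N$ and $H=N_X(Q)$. Choose $a\in P\cap\alpha$ and $b\in P\cap\beta$. The group $H/Q$ has the normal $p$-complement $(H\cap M)/Q$, so $(aQ,bQ)$ is a $p$-base of $H/Q$. By Lemma \ref{pgroup}, it lifts to a $p$-base $(x,y)$ of $H$. Since $Q$ is abelian and strongly closed in $P$, the subgroup $H$ controls fusion in $P$ \cite[Corollary I.4.7]{ako}. By Lemma \ref{fusion}, $C_X(x,y)$ is $p$-nilpotent.
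\end{proof}

In particular, Theorem A already follows for all $p$-solvable groups.

\section{Reduction to simple groups}

Let $S$ be a nonabelian simple group of order divisible by $p$. A \emph{datum} for $S$ is a triple $(M,\alpha,\beta)$, where $S\leq M\leq\Aut(S)$, the group $M/S$ is a $p'$-group, and $(\alpha,\beta)$ is a $p$-pair of $\Out(S)$ that centralizes $M/S$. A \emph{solution} is a $p$-pair $(x,y)\in\alpha\times\beta$ such that $C_M(x,y)$ is $p$-nilpotent. We say that the datum is \emph{good} if it has at least $p$ solutions that are pairwise not conjugate under $M$.

\begin{thm}\label{simple}
If $S$ is a finite simple group with nonabelian Sylow $p$-subgroups, then every datum for $S$ is good.
\end{thm}

\begin{proof}[Proof of Theorem B, assuming Theorem \ref{simple}]
By induction on $|N|$ we may assume that $N$ is a minimal normal subgroup of $G$. By Lemma \ref{abelian}, we may assume that $N$ is the direct product of a set $\Omega$ of simple groups with nonabelian Sylow $p$-subgroups. Use the notation of Section 2. Let $P\in\Syl_p(R)$, $a\in P\cap\alpha$ and $b\in P\cap\beta$.

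The groups $M$ and $R$ induce on $\Omega$ a $p'$-group and a $p$-group that commute. Hence an $M$-orbit and an $R$-orbit have at most one point in common. Choosing one $M$-orbit in each $MR$-orbit, we obtain an $M$-invariant set $\Delta$ of representatives for the $R$-orbits.

Consider an $M$-orbit $\Delta_0=\{S_1,\ldots,S_n\}$ in $\Delta$. Let $k$ and $l$ be the lengths of the orbits of $S_1$ under $\langle a\rangle$ and $\langle b\rangle$. They are the same for every $S_i$. Let $M_i\leq\Aut(S_i)$ be the group induced by $N_M(S_i)$. Together with the outer automorphisms induced by $a^k$ and $b^l$, the group $M_1$ forms a datum for $S_1$. Let $\pi_1,\ldots,\pi_p$ be pairwise nonconjugate solutions. By Theorem \ref{HP}(b), there is a map $j\colon\{1,\ldots,n\}\to\{1,\ldots,p\}$ such that every element of $M$ preserving $j$ fixes each $S_i$.

Choose $m_i\in M$ with $S_1^{m_i}=S_i$. Since $m_i$ centralizes $a$ and $b$ modulo $N$, the pair $\pi_{j(i)}^{m_i}$ is a $p$-pair of $\Aut(S_i)$ that induces the same outer automorphisms as $(a^k,b^l)$. By Sylow's theorem, after multiplying $m_i$ by an element of $S_i$, this pair is induced by $(u_ia^k,v_ib^l)$ for some $u_i,v_i\in P\cap S_i$.

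Do this for every $M$-orbit in $\Delta$. Let $u$ be the product of all the $u_i$ and $v$ the product of all the $v_i$, and put $x=ua$ and $y=vb$. Then $x,y\in P$. Since $S_i$ is the only member of $\Delta$ in its $R$-orbit, $(x^k,y^l)$ induces $\pi_{j(i)}^{m_i}$ on $S_i$.

Let $g\in C_M(x,y)$ and $S_i^g=S_{i'}$. Then $m_igm_{i'}^{-1}$ normalizes $S_1$ and conjugates $\pi_{j(i)}$ to $\pi_{j(i')}$, so $j(i)=j(i')$. Hence $g$ normalizes every member of $\Delta$. Thus $C_M(x,y)$ maps into the direct product, taken over $\Delta$, of the $p$-nilpotent groups $C_{M_i}(\pi_{j(i)}^{m_i})$. The kernel centralizes the members of $\Delta$ and their conjugates under $\langle x,y\rangle$. So it lies in $C_M(N)$, which is a $p'$-group. We conclude that $C_M(x,y)$ is $p$-nilpotent.
\end{proof}

From now on $(M,\alpha,\beta)$ is a datum for $S$, and $Q\in\Syl_p(S)$ is nonabelian. We are free to conjugate the datum in $\Aut(S)$. We may also replace $(\alpha,\beta)$ by $(\beta,\alpha)$, by $(\alpha,\beta\alpha^k)$, or by $(\alpha,\beta^k)$ with $p\nmid k$. Indeed, these operations permute the $p$-pairs of $\Aut(S)$, commute with conjugation, and preserve the subgroup generated. In particular, given a cyclic quotient of $\langle\alpha,\beta\rangle$, we may assume that $\beta$ has trivial image in it.

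We will use three criteria for a datum to be good.

\begin{lem}\label{closure}
Let $(x,y)\in\alpha\times\beta$ be a $p$-pair, and let $B$ be the subgroup generated by the $\langle x\rangle$-conjugates of $y$. If $C_M(B)$ is $p$-nilpotent, then the datum is good. In particular, it is good if $\beta$ contains a $p$-element $y$ with $C_M(y)$ $p$-nilpotent.
\end{lem}

\begin{proof}
Put $C=C_M(B)$, and let $E$ be an $x$-invariant Sylow $p$-subgroup of $C$. Then $E\leq S$. Also $E>1$, because the $p$-group $B$ centralizes a nontrivial $p$-element of $S$. For $d\in E$, the elements $xd$ and $y$ lie in the $p$-group $BE\langle x\rangle$, and $y^{(xd)^k}=y^{x^k}$ for all $k$. Hence $C_M(xd,y)\leq C$, and $(xd,y)$ is a solution.

If $g\in M$ conjugates $(xd,y)$ to $(xd',y)$, then $g\in C$ by the same equality. Now $C_1=O_{p'}(C)[E,E\langle x\rangle]$ is a proper normal subgroup of $C$ of $p$-power index, and $C\langle x\rangle$ centralizes $C/C_1$. So $xd'=x[x,g]d^g$ gives $dC_1=d'C_1$. We obtain at least $|C:C_1|\geq p$ classes of solutions.

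For the last assertion, take $x\in\alpha$ in a Sylow $p$-subgroup of the preimage of $\langle\alpha,\beta\rangle$ that contains $y$.
\end{proof}

\begin{lem}\label{shear}
Let $(u,y)$ be a $p$-pair of $S$ that is not $M$-conjugate to $(uy,y)$. Then the pairs $(uy^i,y)$ with $0\leq i<p$ are pairwise not $M$-conjugate. In particular, if $\alpha=\beta=1$ and $C_M(u,y)$ is $p$-nilpotent, then the datum is good.
\end{lem}

\begin{proof}
The map $(u,y)\mapsto(uy,y)$ permutes the $M$-classes of $p$-pairs of $S$, and its order is a power of $p$. The class of $(u,y)$ is not fixed, so it lies in a cycle of length at least $p$.
\end{proof}

\begin{lem}\label{maxclass}
Suppose that $|Q:Q'|=p^2$, that $Q$ has an abelian subgroup of index $p$, and that $\langle\alpha,\beta\rangle$ is cyclic. Then the datum is good.
\end{lem}

\begin{proof}
We may assume that $\beta=1$. Let $a\in\alpha$ be a $p$-element normalizing $Q$. The number of abelian subgroups of index $p$ in $Q$ is $1$ or $p+1$, so $a$ normalizes one of them, say $T$. Let $n\in Q\setminus T$. Since $[T,n]=Q'$ has index $p$ in $T$, the element $n$ acts on $T/\Phi(T)$ with a single Jordan block, of size $m\leq p$. The flag of $Q$-submodules is $a$-invariant. In a basis adapted to this flag, $a$ and $n$ are unitriangular and the $m-1$ superdiagonal entries of $n$ are nonzero. As $m-1<p$, there is an $i$ such that all superdiagonal entries of $x=an^i$ are nonzero. So $T$ is generated by the $\langle x\rangle$-conjugates of a single element $y$. Finally, $T=C_Q(T)$ is a central Sylow $p$-subgroup of $C_M(T)$, and Lemma \ref{closure} applies.
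\end{proof}

\section{Alternating and sporadic groups}

The group $\Alt_6\cong\PSL_2(9)$ will be treated as a group of Lie type.

\begin{thm}
Theorem \ref{simple} holds for $S=\Alt_n$ with $n\neq6$.
\end{thm}

\begin{proof}
Let $n=\sum_ja_jp^j$ be the $p$-adic expansion of $n$. Assume first that $p=2$. We may assume that $\beta=1$. Let $y_0$ have $a_j$ cycles of length $2^j$ for every $j$. This is an element lying in a unique Sylow $2$-subgroup of $\Sym_n$ \cite[Theorem C]{mmm}. Put $y=y_0$ if $y_0$ is even. Otherwise, obtain $y$ by squaring the shortest nontrivial cycle of $y_0$. In both cases $y\in\Alt_n$, and its centralizer in $\Sym_n$ is the direct product of a $2$-group and a group $\Sym_k$ with $k\leq3$. This is $2$-nilpotent, so Lemma \ref{closure} applies.

Now let $p$ be odd, so that $\alpha=\beta=1$. For each $j\geq1$ choose $I_j\subseteq\{0,\ldots,p-1\}$ of size $a_j$. Take disjoint cycles $c_{j,k}$ of length $p^j$, for $j\geq1$ and $k\in I_j$, and put
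\[
x=\prod c_{j,k}^{\,k},\qquad y=\prod c_{j,k}.
\]
The cycle $c_{j,k}$ is the only $p^j$-cycle of $y$ on whose support $x$ agrees with $y^k$. So the centralizer of $(x,y)$ in $\Sym_n$ is $\Sym_{a_0}\times\prod\langle c_{j,k}\rangle$, which is $p$-nilpotent, and the class of $(x,y)$ determines the sets $I_j$. Since $0<a_j<p$ for some $j\geq1$, there are at least $p$ choices for these sets.
\end{proof}

All the information on centralizers in the next proof is taken from \cite{atlas}.

\begin{thm}
Theorem \ref{simple} holds for the sporadic groups and for ${}^2F_4(2)'$.
\end{thm}

\begin{proof}
We have $|\Out(S)|\leq2$. Assume first that $p=2$. Then $M=S$, $S\neq J_1$, and we may assume that $\beta=1$. Each of the following groups has an element of the indicated order whose centralizer is a $2$-group, so Lemma \ref{closure} applies.
\begin{itemize}
\item Order $8$: $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_2$, $J_3$, $HS$, $McL$, $He$, $Suz$, $Co_3$, $HN$.
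\item Order $16$: $Ru$, $O'N$, $Co_1$, $Co_2$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $J_4$, ${}^2F_4(2)'$.
\item Order $32$: $\mathbb{B}$, $\mathbb{M}$.
\end{itemize}
The groups $Ly$ and $Th$ have no outer automorphisms, and they have an involution $u$ with centralizer $2.\Alt_{11}$ and $2^{1+8}.\Alt_9$, respectively. Let $y\in C_S(u)$ map to a permutation of type $(8,2,1)$, respectively $(4,4,1)$. Then $C_S(u,y)$ is a $2$-group and $uy$ is not an involution, so Lemma \ref{shear} applies.

Now let $p$ be odd, so that $\alpha=\beta=1$. Suppose that $Q=\langle u,y\rangle$ is generated by two elements. Then $C_M(Q)$ is $p$-nilpotent. As $N_M(Q)$ induces a $p'$-group on $Q/\Phi(Q)$, the pairs $(u,y)$ and $(uy,y)$ are not conjugate, and Lemma \ref{shear} applies. This covers all cases with $|Q|=p^3$. It also covers $Co_1$ for $p=5$, where $Q\leq5^{1+2}{:}\GL_2(5)$, and $\mathbb{M}$ for $p=7$, where $Q$ is isomorphic to a Sylow $7$-subgroup of $G_2(7)$ (see \cite{ps}).

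Suppose next that $S$ has a $p$-element $y$ with $|C_S(y)|_p\leq p\cdot o(y)$. Then $C_M(y)$ has an abelian Sylow $p$-subgroup $\langle u,y\rangle$, which is a central Sylow subgroup of $C_M(u,y)$. No element of $C_M(y)$ induces on $\langle u,y\rangle$ a nontrivial automorphism of $p$-power order, so Lemma \ref{shear} applies again. Such elements exist in the following cases.
\begin{itemize}
\item $p=3$, $o(y)=9$: $J_3$, $McL$, $Co_2$, $Suz$, $Fi_{22}$, $HN$, $Ly$.
\item $p=3$, $o(y)=27$: $Fi_{23}$, $Fi_{24}'$, $Th$, $\mathbb{B}$.
\item $p=5$, $o(y)=25$: $HN$, $Ly$, $\mathbb{B}$, $\mathbb{M}$.
\end{itemize}
Only $Co_3$, $\mathbb{M}$ and $Co_1$ remain, with $p=3$ and $M=S$. The first two have $3$-elements with centralizers of order $81$ and $243$, and we use Lemma \ref{closure}. In $Co_1$ there is an element $u$ of order $3$ with centralizer $3\times\Alt_9$, and we use Lemma \ref{shear} with $y$ a $9$-cycle.
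\end{proof}

\section{Groups of Lie type in characteristic $p$}

We refer to \cite{car, gls, mt} for the standard facts on groups of Lie type. Let $\bG$ be a simple algebraic group of adjoint type, and let $F$ be a standard Steinberg endomorphism such that $S$ is the image of $\Gsc^F$ in $\wS=\bG^F$. Let $q$ be the associated field size. We have
\[
\Aut(S)=\wS\rtimes A,\qquad \Out(S)=D\rtimes A,
\]
where $D=\wS/S$ and $A$ is the group of standard field and graph automorphisms \cite[Theorem 2.5.1]{gls}. The group $A$ is cyclic unless $S$ is untwisted of type $A_n$, $D_n$ or $E_6$. In those cases it is the direct product of the cyclic group of field automorphisms and the group of symmetries of the diagram. Automorphisms of $S$ extend to bijective endomorphisms of $\bG$ and $\Gsc$ that commute with $F$.

We call a standard Steinberg endomorphism $\sigma$ \emph{admissible} if $\sigma^e=F$ for some power $e$ of $p$. The letter $e$ will always have this meaning, and we write $q=q_0^e$. We allow $\sigma=F$, and we also write $\sigma$ for the induced element of $A$. Every $p$-group of field automorphisms of an untwisted group is generated by an admissible $\sigma$. For odd $p$ the same holds in types ${}^2A_n$, ${}^2D_n$ and ${}^2E_6$.

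Let $D_p$ and $A_p$ be Sylow $p$-subgroups of $D$ and $A$. By the remarks before Lemma \ref{closure}, we may assume that
\begin{equation}\label{normal}
\alpha,\beta\in D_pA_p\quad\text{and}\quad\beta\in\sigma D_p\text{ for an admissible }\sigma.
\end{equation}
Indeed, if $A$ is cyclic we can take $\beta\in D_p$. Otherwise, we make the graph part of $\beta$ trivial and then replace $\beta$ by a suitable power.

\begin{thm}
Theorem \ref{simple} holds if $\bG$ has characteristic $p$.
\end{thm}

\begin{proof}
Here $D_p=1$, so $\alpha\in A$ and $\beta=\sigma$. Let $\bU\bT$ be the standard Borel subgroup, so that $Q=\bU^F$. Let $\bV$ be the quotient of $\bU$ by the root subgroups of the nonsimple positive roots. Then $Q$ maps onto $V=\bV^F$. The group $A$ acts faithfully on $V$ and fixes the vector $\mathbf{1}$ whose coordinates are all $1$.

The endomorphism $1+\sigma+\cdots+\sigma^{e-1}$ of $\bV$ is surjective, because $F-1$ is. Any preimage of $\mathbf{1}$ is fixed by $F$. Hence there exists $y\in\sigma Q$ such that $y^e\in Q$ has image $\mathbf{1}$. Now $y^e$ is a regular unipotent element, so it lies in a unique Sylow $p$-subgroup of $S$, as in \cite[Corollary 2.4]{mmm}. Thus $C_M(y)$ is contained in the normalizer $Q\bT^FA$ of $Q$. Since no nonidentity element of $\bT$ fixes $\mathbf{1}$, we get $C_M(y)\leq QA$. Let $K$ be the image of $C_M(y)$ in $A$. It is a $p'$-group that centralizes $\alpha$.

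Put $\overline V=V/[V,\alpha]$. For $1\neq k\in K$, both $[V,k]$ and $C_V(K)$ are nonzero $\alpha$-invariant direct summands of $V$, so they have nonzero images in $\overline V$. Hence $K$ is faithful on $\overline V$ and fixes some $f\neq0$. Moreover, $K$ has a regular orbit on $\overline V$. This is clear if $K$ is abelian. Otherwise $S=D_4(q)$, $p\geq5$ and $\alpha$ is a field automorphism. The trace then identifies $\overline V$ with $\F^4$ for a subfield $\F$ of $\F_q$. We take the vector whose coordinate at the central node generates $\F$ and whose other coordinates are $0,1,-1$.

Let $v$ lie in a regular orbit. Projecting onto $C_{\overline V}(K)$, we see that the vectors $v+if$ with $0\leq i<p$ lie in $p$ different regular orbits. Let $x_i=\alpha u_i$, where $u_i\in Q$ maps to $v+if$. If $g\in C_M(y)$ conjugates $x_i$ to $x_j$, then its image in $K$ sends $v+if$ to $v+jf$. Therefore $i=j$ and $g\in Q$. So the $(x_i,y)$ are $p$ nonconjugate solutions.
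\end{proof}

\section{Classical groups}

In this section and the next, $p$ is not the characteristic of $\bG$. We begin with some lemmas that are valid in all types. We say that a $p$-subgroup $B$ of $\wS$ is \emph{regular} if it lies in a maximal torus $\bT$ of $\bG$ and no root is trivial on $B$. Then $C_{\bG}(B)^\circ=\bT$, so $\bT$ is the unique maximal torus containing $B$.

\begin{lem}\label{regular}
Let $B$ be regular. Then $C_{\bG}(B)/\bT$ is a $p$-group. If $A_1$ is a $p'$-subgroup of $A$ that centralizes a Sylow $p$-subgroup of $\wS$, then $C_{\wS A_1}(B)$ is $p$-nilpotent.
\end{lem}

\begin{proof}
Let $w$ be an element of the Weyl group of $p'$-order $m$ that centralizes $B$. Then $B$ lies in the image of the endomorphism $1+w+\cdots+w^{m-1}$ of $\bT$. This image is the subtorus that corresponds to the fixed space of $w$. If $w\neq1$, some root vanishes on that space, which is impossible. This proves the first assertion, and it follows that $C_{\wS}(B)$ is $p$-nilpotent. Since $\wS$ controls fusion in its Sylow $p$-subgroup with respect to $\wS A_1$, we can apply Lemma \ref{fusion}.
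\end{proof}

\begin{cor}\label{two}
Let $p=2$ and let $B$ be regular. If $S=D_4(q)$, assume that $C_M(B)$ induces no symmetry of the diagram. Then $C_M(B)$ is $2$-nilpotent.
\end{cor}

\begin{proof}
Write $q=q_1^m$ with $m$ odd and as large as possible. Let $A_1$ be the Hall $2'$-subgroup of the group of field automorphisms (of $A$, if $S$ is twisted). Then $C_M(B)\leq\wS A_1$. The group $A_1$ centralizes the group of the same type as $\wS$ over $\F_{q_1}$, or $G_2(q_1)$ if $S={}^3D_4(q)$. By the order formulas, this subgroup has odd index in $\wS$.
\end{proof}

Let $Z=Z(\Gsc)$. Recall that $D\cong Z/[Z,F]$, where an element of $\wS$ with preimage $g\in\Gsc$ corresponds to $g^{-1}F(g)$. We write $\delta_z\in D$ for the class of $z\in Z$. For an admissible $\sigma$, let $S_\sigma$ be the image of $\Gsc^\sigma$ in $S$.

\begin{lem}\label{norm}
Let $\sigma$ be admissible. Let $\hat u\in\Gsc$ be a $p$-element with $\sigma(\hat u)=\hat uz$, where $z\in Z$, and let $u$ be its image in $\bG$. Then the coset $\sigma\delta_z$ contains a $p$-element $y$ with $y^e=u$. More precisely, given a $\sigma$-stable maximal torus $\bT$ containing $u$, we can take $y=\sigma t$ with $t$ a $p$-element of $\bT^F$.
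\end{lem}

\begin{proof}
The endomorphism $\nu=1+\sigma+\cdots+\sigma^{e-1}$ of $\Tsc$ is surjective, since $(\sigma-1)\nu=F-1$. Choose a $p$-element $\hat t$ with $\nu(\hat t)=\hat u$. Then $F(\hat t)=\hat tz$. So its image $t$ lies in $\bT^F$ and in the coset $\delta_z$, and $(\sigma t)^e=u$.
\end{proof}

\begin{lem}\label{commuting}
Assume that $(\alpha,\beta)=(\sigma,1)$ with $\sigma$ admissible. Suppose that there are $p$ pairwise non-$M$-conjugate pairs $(u,y)$ of commuting $p$-elements of $S$ such that $u$ is $S$-conjugate to an element of $S_\sigma$ and $C_M(u,y)$ is $p$-nilpotent. Then the datum is good. In particular, it is good if there is one commuting pair of $p$-elements $u,y\in S_\sigma$ such that $C_M(u,y)$ is $p$-nilpotent and $u$ is not $M$-conjugate to $uy$.
\end{lem}

\begin{proof}
Let $(u,y)$ be one of the pairs. By Lemma \ref{norm}, there is $x\in\alpha$ with $x^e=u$. This element normalizes a Sylow $p$-subgroup of $C_S(u)$. Conjugating $x$ by an element of $C_S(u)$, we may assume that this Sylow subgroup contains $y$. Then $(x,y)$ is a solution, and its class determines the class of $(x^e,y)=(u,y)$. The last assertion follows from Lemma \ref{shear}.
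\end{proof}

As usual, $\GL_n^\eps(q)$ is the general linear group if $\eps=1$ and the general unitary group if $\eps=-1$.

\begin{lem}\label{det}
Suppose that $p$ divides $q-\eps$, and let $\mu$ be the Sylow $p$-subgroup of the group of $(q-\eps)$th roots of unity. For every $\delta\in\mu$ and $n\geq1$, the group $\GL_n^\eps(q)$ has a $p$-element with $n$ distinct eigenvalues and determinant $\delta$.
\end{lem}

\begin{proof}
Let $n=\sum_{j\geq j_0}a_jp^j$ be the $p$-adic expansion of $n$, where $a_{j_0}\neq0$. Choose $I_j\subseteq\mu$ of size $a_j$, consisting of generators of $\mu$ when $j>j_0$. The roots of
\[
\prod_j\prod_{\lambda\in I_j}(X^{p^j}-\lambda)
\]
have $p$-power order, are distinct, and are permuted by $\theta\mapsto\theta^{\eps q}$. So they are the eigenvalues of an element of $\GL_n^\eps(q)$. Multiplying $I_{j_0}$ by $\rho\in\mu$ multiplies the determinant by $\rho^{a_{j_0}}$, which is an arbitrary element of $\mu$.
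\end{proof}

In the rest of this section $S$ is a linear, unitary, symplectic or orthogonal group.

\begin{thm}
Theorem \ref{simple} holds for the classical groups when $p=2$.
\end{thm}

\begin{proof}
Assume first that $M$ induces no triality. By (\ref{normal}), $\beta=\sigma\delta_z$ for some $2$-element $z\in Z$. By Lemmas \ref{norm} and \ref{closure} and Corollary \ref{two}, it suffices to find a regular $2$-element $\hat u\in\Gsc$ with $\sigma(\hat u)=\hat uz$. In type $A$, apply Lemma \ref{det} over $\F_{q_0}$ to find a regular $2$-element of $\bG^\sigma$ in the coset that corresponds to $z$, and take a suitable preimage.

For the other types, write $m=\sum_{j\in J}2^j$ in binary and put $f_m=\prod_{j\in J}(X^{2^{j+1}}+1)$. Consider a semisimple element $s$ of $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$ with characteristic polynomial
\[
f_n,\qquad (X-1)(X+1)^2f_{n-1},\qquad (X^2-1)^2f_{n-2},
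\]
respectively. It is a regular $2$-element. Its class is determined by the polynomial, so it is $\sigma$-stable. In the first and third cases, $s$ is conjugate to $-s$. In the second and third cases, $s$ has both $1$ and $-1$ as eigenvalues, so its two preimages in the spin group are conjugate. Hence the preimages in $\Gsc$ of the class of $s$ in $\bG$ form a single conjugacy class. This class is stable under $g\mapsto\sigma(g)z^{-1}$, so it contains a fixed point $\hat u$ by the Lang--Steinberg theorem.

Now assume that $S=D_4(q)$ and that $M$ induces a triality. Since $\Out(S)$ is the direct product of $\Sym_4$ and the group of field automorphisms, we may assume that $(\alpha,\beta)=(\sigma,1)$. Take an orthonormal basis of the natural module, with $\sigma$ acting on matrix entries. Let $y\in S$ be the image of $\diag(-1,-1,1,\ldots,1)$, and let $x=\sigma\pi$, where $\pi$ is the matrix of the even permutation $(1,3,5,7)(2,4,6,8)$. The group $B$ of Lemma \ref{closure} is the image of $\{\pm1\}^4\leq\SO_2^4$, so it is regular. The class of $y$, whose connected centralizer has type $D_3T_1$, is moved by triality. Hence Corollary \ref{two} and Lemma \ref{closure} apply.
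\end{proof}

\begin{thm}
Theorem \ref{simple} holds for $S=\PSL_n^\eps(q)$ when $p$ is odd and divides $q-\eps$.
\end{thm}

\begin{proof}
Since $Q$ is nonabelian, $n\geq p$. We take $A$ to be generated by the entrywise field automorphisms and the inverse transpose map, using an orthonormal basis if $\eps=-1$. Let $\zeta$ be a scalar matrix of order $p$. The action on $\langle\zeta\rangle$ defines a homomorphism $\kappa\colon\Aut(S)\to\F_p^\times$. Let $A_1$ be the Hall $p'$-subgroup of $A\cap\ker\kappa$. It centralizes a Sylow $p$-subgroup of $\GL_n^\eps(q)$ consisting of monomial matrices. So Lemma \ref{regular} shows that $C_M(B)$ is $p$-nilpotent whenever $B$ is regular and $C_M(B)\leq\ker\kappa$.

Assume that $M\leq\ker\kappa$. As $A_p$ is cyclic, we may take $\beta\in D_p$. By Lemma \ref{det}, $\beta$ contains a regular $p$-element, and Lemma \ref{closure} applies.

Now assume that $\kappa(g)\neq1$ for some $g\in M$. Then $g$ acts without fixed points on $D_p$, so its centralizer in $\Out(S)/O_{p'}(D)=D_p\rtimes A$ is conjugate to $A$. Hence $\langle\alpha,\beta\rangle$ is conjugate into $A$, and we may assume that $(\alpha,\beta)=(\sigma,1)$. Note that $p$ divides $q_0-\eps$. If $n=p$, then $Q$ satisfies the hypotheses of Lemma \ref{maxclass}. So let $n>p$. We construct $u,y\in\GL_n^\eps(q_0)$ whose images satisfy the last assertion of Lemma \ref{commuting}.

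If $p\nmid n$, let $u=\diag(\zeta,1,\ldots,1)$ and $y=\diag(1,y')$, where $y'$ is a $p$-element with $n-1$ distinct eigenvalues. Their images lie in $S_\sigma$ and generate a regular subgroup. An automorphism that fixes the image of $u$ lies in $\ker\kappa$. Finally, $u$ has two distinct eigenvalues, while $uy$ has at least three.

If $n=pm$, let $u=\diag(I_m,\zeta I_m,\ldots,\zeta^{p-1}I_m)$. Let $y'\in\SL_m^\eps(q_0)$ be a $p$-element with $m$ distinct eigenvalues, and let $y$ be the product of $\diag(y',I_m,\ldots,I_m)$ and the cyclic permutation of the $p$ blocks. Then $u$ and $y$ have determinant $1$, and $[u,y]=\zeta^{\pm1}$. So their images in $S_\sigma$ commute, and an automorphism that fixes both images lies in $\ker\kappa$. If $f$ is the characteristic polynomial of $y'$, then $y$ and $uy$ both have characteristic polynomial $f(X^p)$. Thus they have $n$ distinct eigenvalues, while $u$ has only $p$. The result follows.
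\end{proof}

\begin{thm}\label{rest}
Let $p$ be odd, and assume that $p\nmid q-\eps$ if $S=\PSL_n^\eps(q)$. If $S=D_4(q)$, assume that $\langle\alpha,\beta\rangle$ induces no triality. Then the datum is good.
\end{thm}

\begin{proof}
Here $D_p=1$, and we may assume that $(\alpha,\beta)=(\sigma,1)$. Let $V$ be the natural module and $I(V)$ its full isometry group, which is $\GL(V)$ in the linear case. The $p$-elements of $S$ correspond bijectively to those of $I(V)$. We may assume that every element of $M$ is induced by a semisimilarity of $V$, possibly composed with a duality in the linear case. Indeed, for odd $p$ the groups $\Sp_4(q)$ have abelian Sylow $p$-subgroups. If $S=D_4(q)$, then $p=3$, so a conjugate of $M$ has the required form, and $\sigma$ is central in $\Out(S)$.

We recall the following facts (see \cite{weir} and \cite[Section 4.10]{gls}). We have $V=V_0\perp U^m$, where $p\nmid|I(V_0)|$ and $U$ is a nondegenerate space of least dimension such that $p$ divides $|I(U)|$. In the linear case this is just a direct sum. The group $I(U)$ has a cyclic Sylow $p$-subgroup $\langle c_0\rangle$, of order $p^a$ say. Let $c_j\in I(U)\wr C_{p^j}\leq I(U^{p^j})$ be the product of $(c_0,1,\ldots,1)$ and a $p^j$-cycle. The eigenvalues of $c_j$ are distinct and have order $p^{a+j}$. The centralizer of $c_j$ in $I(U^{p^j})$ is cyclic, with Sylow $p$-subgroup $\langle c_j\rangle$.

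Let $m=\sum_{j\geq0}a_jp^j$ be the $p$-adic expansion of $m$, and choose $I_j\subseteq\{0,\ldots,p-1\}$ of size $a_j$. Write $U^m$ as an orthogonal sum of spaces $V_{j,k}\cong U^{p^j}$ with $k\in I_j$. Let $c_{j,k}$ act as $c_j$ on $V_{j,k}$ and trivially on all the other summands of $V$. Put
\[
u=\prod c_{j,k}^{\,kp^{a+j-1}},\qquad y=\prod c_{j,k}.
\]
The space $V_{j,k}$ can be recovered from $(u,y)$: take the sum of the eigenspaces of $y$ for the eigenvalues of order $p^{a+j}$, and inside it the subspace on which $u$ agrees with $y^{kp^{a+j-1}}$. The same description holds in the dual module. It follows that the $M$-class of $(u,y)$ determines the sets $I_j$, for which there are at least $p$ choices. It also follows that $\prod\langle c_{j,k}\rangle$ is a Sylow $p$-subgroup of $C_M(u,y)$ and that $C_M(u,y)$ fixes every $c_{j,k}$. So $C_M(u,y)$ is $p$-nilpotent.

Finally, $u^p=1$. The permutation induced by $\sigma$ on the classes of elements of order $p$ in $\Gsc$ has order dividing $p-1$. Since $e\equiv1\pmod{p-1}$, it equals the permutation induced by $F$. As centralizers of semisimple elements in $\Gsc$ are connected, $u$ is $S$-conjugate to an element of $S_\sigma$. Now apply Lemma \ref{commuting}.
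\end{proof}

\section{Exceptional groups}

It remains to consider the exceptional groups, and $D_4(q)$ with $p=3$ when $\langle\alpha,\beta\rangle$ induces a triality. We write $E_6^\eps$ for $E_6$ and ${}^2E_6$. By \cite[Theorem 25.14]{mt} and the order formulas, the exceptional groups with $Q$ nonabelian are among the following.
\begin{itemize}
\item $p=2$: $G_2$, ${}^3D_4$, $F_4$, $E_6^\eps$, $E_7$, $E_8$.
\item $p=3$: $G_2$, ${}^3D_4$, ${}^2F_4$, $F_4$, $E_6^\eps$, $E_7$, $E_8$.
\item $p=5$: $E_6^\eps$ with $q\equiv\eps$, $E_7$ with $q\equiv\pm1$, and $E_8$.
\item $p=7$: $E_7$ and $E_8$ with $q\equiv\pm1$.
\end{itemize}
Here the congruences are modulo $p$.

\begin{thm}
Theorem \ref{simple} holds for $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$, and for $E_8(q)$ when $p=5$ and $q\equiv\pm2\pmod5$.
\end{thm}

\begin{proof}
In all these cases $\Out(S)$ is cyclic, so we may assume that $\beta=1$. Let $p$ be odd. In types $G_2$, ${}^2F_4$ and $E_8$, the group $Q$ is a Sylow $p$-subgroup of $\SL_3^{\pm}(q)$, $\SU_3(q)$ and $\SU_5(q^2)$, respectively (see \cite{lss}). In type ${}^3D_4$ it is a $3$-group of maximal class with an abelian subgroup of index $3$ (see \cite{drv}). So Lemma \ref{maxclass} applies.

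Let $p=2$, and let $\lambda$ be a root of unity of order $8$. The element $y=\diag(\lambda,\lambda^3,\lambda^4)$ of $\SL_3\leq G_2$ is regular in $G_2$. It is conjugate to $y^3$ and to $y^{-1}$, and hence to $y^q$. So we may take $y\in G_2(q)\leq S$. The roots of $D_4$ restrict to roots of $G_2$, so $y$ is also regular in $D_4$. Apply Corollary \ref{two} and Lemma \ref{closure}.
\end{proof}

\begin{thm}
Let $p=3$. Theorem \ref{simple} holds for $F_4(q)$, for $E_6^\eps(q)$ with $q\equiv-\eps\pmod3$, and for $D_4(q)$.
\end{thm}

\begin{proof}
We use the usual coordinates, in which the roots of $F_4$ are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. Let $\lambda$ be a root of unity of order $9$, and consider the $3$-elements
\[
u=(1,1,1,\lambda^3),\qquad y=(\lambda,\lambda^4,\lambda^7,1)
\]
of a maximal torus of $D_4\leq F_4$. The element $y$ is regular in $D_4$. The roots of $F_4$ that are trivial on $u$ form a system of type $B_3$, and none of them is trivial on $y$. So $\langle u,y\rangle$ is regular in $F_4$, and also in $E_6$, whose roots restrict to roots of $F_4$. For $k=4$ and $k=-1$, and hence for every $k$ prime to $3$, the pair $(u^k,y^k)$ is conjugate to $(u,y)$ under the Weyl group of $D_4$. Therefore a conjugate of $(u,y)$ is fixed by any given standard field endomorphism.

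Write $q=q_1^m$ with $m$ prime to $3$ and as large as possible. Let $A_1$ be the Hall $3'$-subgroup of the group of field automorphisms in types $F_4$ and $D_4$, and of $A$ in type $E_6^\eps$. It centralizes $F_4(q_1)$, or $D_4(q_1)$ in type $D_4$. By the order formulas, this subgroup has $3'$-index in $\wS$. So Lemma \ref{regular} applies to $A_1$.

In types $F_4$ and $E_6^\eps$ we may assume that $(\alpha,\beta)=(\sigma,1)$ and $u,y\in F_4(q_0)\leq S_\sigma$. The exceptional graph automorphism of $F_4$ in characteristic $2$ interchanges the root systems $B_3$ and $C_3$, so it moves the class of $u$. Hence $C_M(u,y)\leq\wS A_1$ is $3$-nilpotent. Since $u$ and $uy$ have different orders, Lemma \ref{commuting} applies.

In type $D_4$ we may assume, by Theorem \ref{rest}, that $\langle\alpha,\beta\rangle$ induces a triality. As $M/S$ is a $3'$-group that centralizes $\langle\alpha,\beta\rangle$, we have $M\leq\wS A_1$. By (\ref{normal}), $\beta=\sigma$. By Lemma \ref{norm}, $\beta$ contains an element whose $e$th power is a regular $3$-element. Now apply Lemma \ref{closure}.
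\end{proof}

For the remaining cases we need a fact on root systems. Let $W$ be the Weyl group and $Y$ the coroot lattice. In type $E$ we identify roots with coroots, and give them squared length $2$.

\begin{lem}\label{lattice}
Consider the root system $F_4$ with $p=2$, $E_6$ with $p\leq5$, or $E_7$ or $E_8$ with $p\leq7$. There exist a $p$-element $w\in W$ and $v\in Y/pY$ such that the span $L$ of the $\langle w\rangle$-orbit of $v$ has the following properties.
\begin{itemize}
\item[(a)] No root vanishes on $L$.
\item[(b)] If $p$ is odd and $g$ is a $p'$-element of $W\F_p^\times\leq\GL(Y/pY)$ such that all roots vanish on $L(g-1)$, then $g=1$.
\end{itemize}
\end{lem}

\begin{proof}
By the proof of Lemma \ref{regular}, (a) implies (b) for the elements $g\in W$. Recall also that $-1\in W$ except in type $E_6$.

Assume first that $p\leq3$. We claim that we can take $L$ to be the image of the coroot lattice of a subsystem $\Psi$, where $\Psi$ is $F_4$, $E_6$, $E_6$, $A_8$ for the types $F_4$, $E_6$, $E_7$, $E_8$, respectively.
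\begin{itemize}
\item For $(\Psi,p)=(F_4,2)$ and $(E_6,3)$, take $w$ with characteristic polynomial $X^4+1$ and $X^6+X^3+1$, respectively. The lattice is then free of rank one over $\mathbb{Z}[w]$, which is a principal ideal domain.
\item For $(\Psi,p)=(E_6,2)$, take $w$ of order $8$. Modulo $2$ it still has order $8$, and it preserves a nondegenerate alternating form in dimension $6$. So it has a single Jordan block.
\item For $\Psi=A_8$, take $w=(1,\ldots,8)$ and $v=e_1-e_9$ if $p=2$, and take $w=(1,\ldots,9)$ and $v=e_1-e_2$ if $p=3$.
\end{itemize}
This proves the claim. Every root takes the value $\pm1$ on some coroot of $\Psi$, so (a) holds. It remains to check (b) for $E_6$ and $p=3$. Here $g\in\pm W$, and for every root $\rho$ the vector $\rho g-\rho$ lies in three times the weight lattice. Its squared length is at most $8$, while nonzero vectors of that lattice have squared length at least $12$. So $g=1$.

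Now let $p\geq5$. The bilinear form is nondegenerate on $Y/pY$. Take $w$ of type $A_4$, $A_4$, $2A_4$ for $E_6$, $E_7$, $E_8$ if $p=5$, and of type $A_6$ if $p=7$. The number $n_0$ of positive roots fixed by $w$ is $1$, $3$, $0$ in the first three cases, and is at most $1$ if $p=7$. If the root $\rho$ is not fixed by $w$, then $\rho(w-1)^2$ is a nonzero vector of squared length at most $32<2p^2$. So it is nonzero modulo $p$, and the orbit of $\rho$ spans a subspace of $Y/pY$ of dimension at least $3$. The orbits of $\langle w,-1\rangle$ on these roots have length $2p$. Hence, if there are $r$ roots, the proportion of vectors $v$ for which (a) fails is at most
\[
\frac{n_0}{p}+\frac{r}{2p^4}.
\]
This is less than $0.26$ for $E_6$ and less than $0.71$ in the other cases. The proportion of isotropic vectors is at most $p^{-1}+p^{-3}<0.21$.

In type $E_6$ we have $(w-1)^4=1+w+\cdots+w^4\neq0$ on $Y/5Y$, as one sees in a subsystem $A_5$ containing $A_4$. So $\dim L=5$ for at least $4/5$ of the vectors $v$. Therefore we can choose a nonisotropic $v$ that satisfies (a), with $\dim L=5$ in type $E_6$.

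Let $g$ be as in (b). Then $g$ fixes $L$ pointwise. As $v$ is not isotropic, $g\in\pm W$. If $g\notin W$, then the type is $E_6$. Since $g$ is a $p'$-element, its fixed space in characteristic $0$ also has dimension at least $5$. So $-g$ is an involution of $W$ whose $(-1)$-eigenspace has dimension at least $5$. This is impossible, because every involution of $W(E_6)$ is a product of at most four reflections.
\end{proof}

The following result completes the proof of Theorem \ref{simple}, and hence of Theorems A and B.

\begin{thm}
Theorem \ref{simple} holds for the remaining exceptional groups.
\end{thm}

\begin{proof}
The type of $S$ and the prime $p$ are as in Lemma \ref{lattice}. Moreover, $\bG$ has a maximal torus $\bT$ on which $F$ acts as the $\eps q$th power map, for a sign $\eps$ with $\eps q\equiv1\pmod p$.

The group $D_pA_p$ is either cyclic, or the direct product of a group of order $p$ and a cyclic group generated by an admissible endomorphism. So we may assume that $\beta=\sigma$ is admissible, with $\sigma=F$ in the cyclic case. We can choose $\bT$ so that $\sigma$ also acts on it as a power map with exponent congruent to $1$ modulo $p$. Identify $Y/pY$ with the group of elements of order dividing $p$ in $\Tsc$. It is centralized by $\sigma$. Every automorphism of $S$ that stabilizes $\bT$ acts on $Y/pY$ as an element of $W\F_p^\times$, and $N_S(\bT)$ induces all of $W$.

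Let $H$ be the stabilizer of $\bT$ in the preimage of $\langle\alpha,\beta\rangle$. The maximal tori on which $F$ acts as the $\eps q$th power map form a single $S$-class, so $H$ covers $\langle\alpha,\beta\rangle$. Let $P$ be a Sylow $p$-subgroup of $H$ that contains $\sigma$. The groups $P$ and $P\cap S$ induce the same Sylow $p$-subgroup of the image of $W$ in $\GL(Y/pY)$. Replacing the pair $(w,v)$ of Lemma \ref{lattice} by a conjugate, we find $x\in P\cap\alpha$ that acts as $w$.

By Lemma \ref{norm}, there is a $p$-element $t\in\bT\cap S$ such that $y=\sigma t$ has the image of $v$ as its $e$th power. Note that $y\in P$. The $\langle x\rangle$-conjugates of $y^e$ generate the image $B$ of $L$ in $S$, which is regular by (a). By Lemma \ref{closure}, it suffices to prove that $C=C_M(B)$ is $p$-nilpotent.

If $p=2$, this is Corollary \ref{two}. Let $p$ be odd. The group $C$ stabilizes $\bT=C_{\bG}(B)^\circ$ and, by (b), it induces a $p$-group on $Y/pY$. Let $C_1$ be the kernel of this action. Since $W$ is faithful on $Y/pY$, we have $C_1\cap S\leq\bT$. So the image of the Sylow $p$-subgroup $T$ of $\Tsc^F$ is a normal abelian Sylow $p$-subgroup of $C_1$. The $p'$-elements of $C_1$ centralize $\Omega_1(T)=Y/pY$, and hence they centralize $T$. Thus $C_1$ is $p$-nilpotent, and so is $C$.
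\end{proof}

\section{On commutative $p$-bases}

The proof of Theorem B needs $p$ classes of solutions in each simple factor. If we only allow commuting pairs, there may be just one.

\begin{proof}[Proof of Theorem C]
Let $(S,p)$ be $(J_4,3)$ or $(Th,5)$. A Sylow $p$-subgroup of $S$ is extraspecial of order $p^3$ and exponent $p$. Its subgroups of order $p^2$ are all conjugate in $S$, and if $E$ is one of them, then $N_S(E)/C_S(E)\cong\GL_2(p)$ (see \cite{rv}). Every element of $E$ is fixed by an involution of $\GL_2(p)$, so no $p$-element of $S$ has a $p$-nilpotent centralizer. Hence every commutative $p$-base of $S$ generates a conjugate of $E$, and any two such $p$-bases are conjugate.

Suppose that $((x_1,x_2),(y_1,y_2))$ is a commutative $p$-base of $G=S\wr C_2$. Its centralizer contains $C_S(x_1,y_1)\times C_S(x_2,y_2)$, so both $(x_1,y_1)$ and $(x_2,y_2)$ are commutative $p$-bases of $S$. After conjugating in $S\times S$, we may assume that they are equal and generate $E$. But then the centralizer contains $E\wr C_2$, which is not $p$-nilpotent. This contradiction proves the theorem.
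\end{proof}

Theorem C leaves the other primes open, and it says nothing about $p$-solvable groups.

\begin{que}
Is there, for every prime $p$, a finite group without a commutative $p$-base of size $2$? Can such a group be $p$-solvable?
\end{que}

Sambale also defined bases for blocks and for saturated fusion systems \cite{sam}. Theorem A settles the corresponding problem for principal blocks and for the fusion systems of finite groups, but our proof does not reach exotic fusion systems.

\begin{que}
Does every saturated fusion system have a base of size $2$?
\end{que}

\end{document}
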